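\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

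\title[Minimal dilations and analytic sets]{The commuting, unital, completely positive maps that have a minimal dilation do not form a Borel set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dilation, semigroups of completely positive maps, product system, analytic set.}
\subjclass[2020]{46L55, 46L07, 03E15.}

\begin{abstract}
We prove that, for some $n$, the triples of commuting, unital, completely positive maps on the $n\times n$ matrices that have a minimal dilation form an analytic set which is not Borel. The same holds for dilations on type I factors. In fact, every analytic subset of $[0,1]$ is the intersection of these sets with a line segment.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and the main theorem}
Let $H$ be a finite dimensional Hilbert space, and let $\mb S$ be $\mb N^3$ or $\mb R_+^3$, where $0\in\mb N$. A \emph{Markov semigroup} on $\sB(H)$ is a family $T=\{T_\bs\}_{\bs\in\mb S}$ of unital completely positive (CP) maps with $T_0=\id$ and $T_\bs T_\bt=T_{\bs+\bt}$. Over $\mb N^3$ this is the same thing as three commuting unital CP maps $T_1,T_2,T_3$, and we then speak of a \emph{Markov triple}. The Markov triples on $M_n=\sB(\mb C^n)$ form a compact subset of a Euclidean space.

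\begin{definition}
A \emph{dilation} of $T$ consists of a Hilbert space $K\supseteq H$, a von Neumann algebra $\cB\subseteq\sB(K)$ containing $\sB(H)=p\sB(K)p$, where $p$ is the projection onto $H$, and a semigroup $\{\theta_\bs\}_{\bs\in\mb S}$ of normal $*$-endomorphisms of $\cB$, such that
\[
T_\bs(a)=p\theta_\bs(a)p\qquad(a\in\sB(H),\ \bs\in\mb S).
\]
It is \emph{full} if $\cB=\sB(K)$. It is \emph{minimal} if $\cB$ is generated by $\bigcup_\bs\theta_\bs(\sB(H))$ and $p$ has central carrier $I_K$ in $\cB$.
\end{definition}

\begin{remark}\label{rem:basic}
Since $\cB$ contains operators of rank one, a dilation is full exactly when it acts on a type I factor. A minimal dilation is full \cite[Lemma 2.4]{SS11}. Let $\cN$ be the von Neumann algebra generated by the $\theta_\bs(\sB(H))$. It contains all rank one operators on the closed span $[\cN H]$, so the dilation is minimal exactly when $[\cN H]=K$. Finally, every dilation of a Markov semigroup satisfies $\theta_\bs(p)\geq p$ and $p\theta_\bs(b)p=T_\bs(pbp)$ for $b\in\cB$ \cite[Remark 1.3]{SS11}.
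\end{remark}

An \emph{affine family} is a family $T^\lambda$ of Markov triples on one matrix algebra, indexed by a cube, such that each $T^\lambda_k$ is an affine function of $\lambda$. It is \emph{rational} if the coefficients of these functions, with respect to the matrix units, lie in $\mb Q(i)$. A subset of $\mb R^d$ is \emph{analytic} if it is a continuous image of a Borel subset of a Polish space. By Suslin's theorem, $[0,1]$ has analytic subsets that are not Borel \cite[Section 14]{Kec}.

\begin{theorem}\label{thm:main}
For every $d\geq1$ there is an $n$ such that the following are equivalent for every set $S\subseteq[0,1]^d$.
\begin{enumerate}
\item $S$ is analytic.
\item There is an affine family $\{T^\lambda\}_{\lambda\in[0,1]^d}$ of Markov triples on $M_n$ such that $T^\lambda$ has a minimal dilation when $\lambda\in S$, and has no full dilation (hence no minimal one) when $\lambda\notin S$.
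\end{enumerate}
For this $n$, the set of Markov triples on $M_n$ that have a minimal dilation is analytic and not Borel, and so is the set of those that have a full dilation.
\end{theorem}

The maps that we construct are idempotent, so each triple generates a semigroup with at most eight elements. Appending identity maps gives the same result for $k$ commuting maps, for every $k\geq3$. The proof also gives a version in continuous time and a version for rational data.

\begin{theorem}\label{thm:supp}
\begin{enumerate}
\item The family in Theorem \ref{thm:main}(2) can be chosen so that the Markov semigroup $\exp\big(\sum_kt_k(T_k^\lambda-\id)\big)$ over $\mb R_+^3$ has a full dilation if and only if $\lambda\in S$. For $\lambda\in S$ the dilation can be taken unital and pointwise weakly continuous.
\item There is a rational affine family $\{T^\lambda\}_{\lambda\in[0,1]}$ such that the integers $e\geq1$ for which $T^{1/e}$ has a minimal (equivalently, a full) dilation form a complete $\Sigma^1_1$ set. In particular, this set belongs to no level of the arithmetical hierarchy.
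\end{enumerate}
\end{theorem}

\subsection{What does this say about the dilation problem?}
One unital CP map on $\sB(H)$ always has a full dilation \cite{Bhat96}, and so do two commuting ones \cite{Bhat98,Solel06}. Building on examples of Shalit and Solel \cite{ShSo}, Shalit and Skeide \cite{SS11} found three that have no full dilation and no minimal dilation. They ended their paper by asking for conditions under which a dilation exists.

For contractions on a Hilbert space the corresponding question has a good answer. Commuting contractions $t_1,\dots,t_k$ have a commuting unitary dilation if and only if
\[
\|f(t_1,\dots,t_k)\|\leq\sup_{|z_1|=\dots=|z_k|=1}\|f(z_1,\dots,z_k)\|
\]
for every matrix valued polynomial $f$ \cite{Arv72}. Countably many $f$ suffice, and the inequalities involve nothing but the given operators. One would like a criterion of this kind for CP maps. What is known is a theorem of Shalit and Skeide \cite{SS23}: a Markov semigroup over an Ore monoid has a full dilation if and only if its subproduct system embeds into a product system. This replaces the search for one infinite dimensional object by the search for another.

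Theorem \ref{thm:main} shows that such a search cannot be avoided, even on a fixed matrix algebra. Start with continuous functions of $T$, take limits and suprema of sequences, compare the results, and join countably many such comparisons by ``and'', ``or'' and ``not''. Every condition obtained in this way defines a Borel set. This covers norm inequalities, positivity conditions, rank conditions, and hierarchies of semidefinite programs. Hence \emph{no condition of this kind is necessary and sufficient for a minimal dilation, or for a dilation on a type I factor}. The theorem makes no assertion about dilations on algebras that are not factors.

The closest results that we know of in another setting concern quantum correlations. Slofstra \cite{Slo} encoded finitely presented groups in nonlocal games, and Fu, Miller and Slofstra \cite{FMS} proved that membership in the correlation sets $C_{qa}$ and $C_{qc}$ of a fixed size is undecidable. From that subject we borrow the idea of recovering a group representation and a trace from two commuting families of operators; see also \cite{PSSTW}. But $C_{qa}$ and $C_{qc}$ are closed, and something else is needed to leave the Borel sets. We show that a full dilation can force a prescribed unitary to have \emph{pure point spectrum}. The reason is akin to Ozawa's theorem that only discrete observables can be measured repeatably \cite{Oz}.

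\section{Proof of Theorems \ref{thm:main} and \ref{thm:supp}}

The proof consists of three translations. First we turn a finite list of commutation rules into a Markov triple, which has a full dilation exactly when the rules hold in some product system. Next we write down rules which can be satisfied exactly when a given finitely presented group has a tracial representation with certain spectral properties. Then we construct a group whose representations with these properties describe all analytic sets.

Inner products are linear in the second variable, and $\eta\zeta^*$ is the operator $\xi\mapsto\ip{\zeta,\xi}\eta$.

\subsection{From rules to Markov triples}
A \emph{product system} is a family of Hilbert spaces $E(\bs)$, $\bs\in\mb N^3$, with $E(0)=\mb C$, and with an associative multiplication that identifies $E(\bs)\otimes E(\bt)$ unitarily with $E(\bs+\bt)$. We write $E_1,E_2,E_3$ for the spaces at the three generators, and say that the vectors of $E_k$ have \emph{colour} $k$. The multiplication gives unitaries $\phi_{ij}:E_i\otimes E_j\to E_j\otimes E_i$, $i<j$, such that
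\begin{equation}\label{eq:hex}
(\phi_{23}\otimes I)(I\otimes\phi_{13})(\phi_{12}\otimes I)=(I\otimes\phi_{12})(\phi_{13}\otimes I)(I\otimes\phi_{23}).
\end{equation}
Conversely, any three unitaries satisfying \eqref{eq:hex} come from a product system \cite{FS}.

For $i\neq j$ and $x,x'\in E_i$, define $X_j(x',x)\in\sB(E_j)$ by
\[
\ip{y',X_j(x',x)y}=\ip{y'x',xy}.
\]
Thus $\|X_j(x',x)\|\leq\|x'\|\|x\|$, and if $xy=\sum y_\nu x_\nu$ with $y_\nu\in E_j$ and $x_\nu\in E_i$, then $X_j(x',x)y=\sum\ip{x',x_\nu}y_\nu$. If $\|x\|=1$, then $(X_j(x,x)y)x$ is the projection of $xy$ onto $E_jx$, so
\begin{equation}\label{eq:equality}
\|X_j(x,x)y\|=\|y\|\quad\Longrightarrow\quad xy=(X_j(x,x)y)\,x .
\end{equation}

\begin{definition}
A \emph{system of rules} consists of finite dimensional Hilbert spaces $A_1,A_2,A_3$ and a finite nonempty list $\cR$ of formal equations $xy=y'x'$. Each rule has a \emph{type} $(i,j)$ with $i<j$, and $x,x'\in A_i$ and $y,y'\in A_j$ are unit vectors. We require that $A_k$ be spanned by the vectors of $A_k$ occurring in the rules, and that for each type the assignment $x\otimes y\mapsto y'\otimes x'$ preserve inner products.

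A \emph{solution} is a product system, with isometric inclusions $A_k\subseteq E_k$, in which the rules hold. It is \emph{generated} if the only closed subspaces $F_k$ with $A_k\subseteq F_k\subseteq E_k$ and
\begin{equation}\label{eq:stable}
X_j(x',x)F_j\subseteq F_j\qquad(i\neq j,\ x,x'\in F_i)
\end{equation}
are $F_k=E_k$.
\end{definition}

Given a system of rules, let $\Omega$ be the set of pairs $(\rho,D)$, where $\rho\in\cR$ has type $(i,j)$ and $D\subseteq\{i,j\}$. For $k=1,2,3$ put $\sigma_k(\rho,D)=(\rho,D\setminus\{k\})$. Let $\omega_k$ be a unit vector orthogonal to $A_k$. Define $\chi_k:\Omega\to A_k\oplus\mb C\omega_k$ by $\chi_k(\rho,D)=\omega_k$ if $k\notin D$ and, when $\rho$ is the rule $xy=y'x'$, by
\[
\chi_i(\rho,\{i,j\})=x,\quad\chi_j(\rho,\{j\})=y,\quad\chi_j(\rho,\{i,j\})=y',\quad\chi_i(\rho,\{i\})=x'.
\]
Let $H=\ell^2(\Omega)$, with basis $\{\delta_\alpha\}$, and define maps on $\sB(H)$ by
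\begin{equation}\label{eq:T}
T_k(a)_{\alpha,\beta}=\ip{\chi_k(\alpha),\chi_k(\beta)}\,a_{\sigma_k\alpha,\sigma_k\beta}.
\end{equation}

\begin{lemma}
$T=(T_1,T_2,T_3)$ is a Markov triple, and $T_k^2=T_k$.
\end{lemma}
\begin{proof}
If $\alpha\neq\beta$ and $\sigma_k\alpha=\sigma_k\beta$, then one of $\chi_k(\alpha),\chi_k(\beta)$ is $\omega_k$ and the other lies in $A_k$. Hence $V_k:\delta_\alpha\mapsto\chi_k(\alpha)\otimes\delta_{\sigma_k\alpha}$ is an isometry, and $T_k(a)=V_k^*(I\otimes a)V_k$ is unital and CP. It is idempotent because $\sigma_k^2=\sigma_k$ and $\chi_k\circ\sigma_k=\omega_k$.

Let $i<j$. Since $\sigma_i\sigma_j=\sigma_j\sigma_i$, the maps $T_i$ and $T_j$ commute provided that
\[
\chi_i(\alpha)\otimes\chi_j(\sigma_i\alpha)\longmapsto\chi_j(\alpha)\otimes\chi_i(\sigma_j\alpha)
\]
preserves inner products. For $\alpha=(\rho,\{i,j\})$ this is the rule $\rho$. For every other $\alpha$ it is the tensor flip, applied to a vector orthogonal to $A_i\otimes A_j$. So inner products are preserved.
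\end{proof}

Put $P_\bt=\exp\big(\sum_kt_k(T_k-\id)\big)$ for $\bt\in\mb R^3_+$. The equivalence of (1) and (2) below is a concrete instance of the product system criterion of \cite{ShSo,SS23}, and the inductive limit in the proof is that of \cite{BS00}.

\begin{proposition}\label{prop:rules}
The following are equivalent: (1) the rules have a solution; (2) $T$ has a full dilation; (3) $P$ has a full dilation. In this case $P$ has a unital, pointwise weakly continuous full dilation. If the rules have a generated solution, then $T$ has a minimal dilation.
\end{proposition}
\begin{proof}
\emph{Each of (2) and (3) implies (1).} In both cases there are commuting normal endomorphisms $\theta_1,\theta_2,\theta_3$ of some $\sB(K)$ with
\[
p\theta_k(a)p=(1-\varepsilon)a+\varepsilon T_k(a)\qquad(a\in\sB(H)),
\]
where $\varepsilon=1$ or $\varepsilon=1-e^{-1}$. The spaces
\begin{equation}\label{eq:intertwiners}
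E(\bs)=\{x\in\sB(K):\theta_\bs(b)x=xb\text{ for all }b\in\sB(K)\},\qquad\bs\in\mb N^3,
\end{equation}
with $\ip{x,y}I=x^*y$, form a product system under operator multiplication \cite[Section 2.4]{Arv03}. Define $z_k(\beta,\alpha)\in E_k$ by $z_k(\beta,\alpha)\eta=\theta_k(\eta\delta_\beta^*)\delta_\alpha$. Then
\[
\ip{z_k(\beta,\alpha),z_k(\beta',\alpha')}=\ip{\delta_\alpha,\theta_k(\delta_\beta\delta_{\beta'}^*)\delta_{\alpha'}}.
\]
By \eqref{eq:T}, $z_k(\beta,\alpha)=0$ unless $\beta\in\{\alpha,\sigma_k\alpha\}$, and the assignment $\chi_k(\alpha)\mapsto\varepsilon^{-1/2}z_k(\sigma_k\alpha,\alpha)$, for $\sigma_k\alpha\neq\alpha$, extends to an isometry $A_k\to E_k$. Since $\theta_i(p)\geq p$,
\[
\sum_\beta z_i(\beta,\alpha)z_j(\gamma,\beta)\eta=\theta_i\big(\theta_j(\eta\delta_\gamma^*)p\big)\delta_\alpha=\theta_i\theta_j(\eta\delta_\gamma^*)\delta_\alpha ,
\]
which is symmetric in $i$ and $j$. Let $\rho$ be a rule $xy=y'x'$ of type $(i,j)$, and take $\alpha=(\rho,\{i,j\})$ and $\gamma=(\rho,\emptyset)$. Only $\beta=\sigma_i\alpha$ contributes, and the sum is $\varepsilon xy\eta$. With $i$ and $j$ exchanged it is $\varepsilon y'x'\eta$. Thus the rule holds.

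\emph{(1) implies (2).} Given a solution, put $E_k^+=E_k\oplus\mb C\omega_k$, and extend $\phi_{ij}$ by the tensor flip on the orthogonal complement of $E_i\otimes E_j$. On an elementary tensor with a factor $\omega_k$, both sides of \eqref{eq:hex} move that factor to its new place and apply $\phi$ once to the other two. So we obtain a product system $E^+$. Let $K_1$ be the inductive limit of the spaces $E^+(\bs)$ under right multiplication by the commuting vectors $\omega_1,\omega_2,\omega_3$, and let $\xi\in K_1$ be the image of $1\in E^+(0)$. Put $K=K_1\otimes\ell^2(\cR)$, and let $\xi_\rho$ be the copy of $\xi$ at $\rho\in\cR$.

Left multiplication is a unitary $E^+(\bs)\otimes K\to K$. Therefore $\theta_\bs(b)(x\eta)=x(b\eta)$, for $x\in E^+(\bs)$ and $\eta\in K$, defines a semigroup of unital normal endomorphisms of $\sB(K)$. For a rule $\rho$ as above, identify the vectors $\delta_{(\rho,D)}$, for $D=\emptyset,\{i\},\{j\},\{i,j\}$, with
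\[
\xi_\rho,\qquad x'\xi_\rho,\qquad y\xi_\rho,\qquad xy\xi_\rho=y'x'\xi_\rho .
\]
Since $\omega_k$ fixes $\xi_\rho$ and commutes with vectors of the other colours,
\begin{equation}\label{eq:delta}
\delta_\alpha=\chi_k(\alpha)\delta_{\sigma_k\alpha}\qquad(\alpha\in\Omega,\ k=1,2,3).
\end{equation}
If $k$ belongs to exactly one of $D$ and $D'$, then \eqref{eq:delta} gives $\delta_{(\rho,D)}\perp\delta_{(\rho,D')}$. So we have embedded $H$ isometrically in $K$. Also by \eqref{eq:delta}, $p\theta_k(b)p=T_k(pbp)$ for all $b\in\sB(K)$. Iterating, we see that $\theta$ is a full dilation of $T$.

\emph{Minimality.} Let $\cN$ be as in Remark \ref{rem:basic}, let $K_0=[\cN H]$, and let $F_k=\{x\in E_k:xK_0\subseteq K_0\}$. Note that $\theta_k(\eta\zeta^*)\in\cN$ for $\eta,\zeta\in K_0$. If $x\in E_k^+$ carries one unit vector $\zeta\in K_0$ into $K_0$, then $x\eta=\theta_k(\eta\zeta^*)x\zeta\in K_0$ for all $\eta\in K_0$. By \eqref{eq:delta}, it follows that $\omega_kK_0\subseteq K_0$ and $A_k\subseteq F_k$. For $x,x'\in F_i$, $y\in F_j$ and a unit vector $\zeta\in K_0$ we have
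\[
(X_j(x',x)y)\zeta=\theta_j\big(\zeta(x'\zeta)^*\big)\,xy\zeta\in K_0 ,
\]
so \eqref{eq:stable} holds. If the solution is generated, then $F_k=E_k$. Hence $K_0$ contains every $E^+(\bs)\xi_\rho$, so $K_0=K$ and the dilation is minimal.

\emph{(1) implies (3).} Let $\theta$ be as above. Let $\Pi$ be the path space of three independent Poisson processes of rate one, and put $N_\bt=(N^1_{t_1},N^2_{t_2},N^3_{t_3})$. Cutting the $k$th path at time $t_k$, and shifting its increments after that time back to $0$, gives a factorization $L^2(\Pi)=L^2(\Pi_\bt)\otimes L^2(\Pi)$. The maps $\gamma_\bt(b)=I\otimes b$ form a continuous semigroup, the tensor product of three CCR flows. The indicator $q_{\bt,\bs}$ of $\{N_\bt=\bs\}$ commutes with the range of $\gamma_\bt$, and $\sum_{\bs+\bs'=\bs''}q_{\bt,\bs}\gamma_\bt(q_{\bt',\bs'})=q_{\bt+\bt',\bs''}$. Therefore
\[
\Theta_\bt(b)=\sum_{\bs\in\mb N^3}(q_{\bt,\bs}\otimes I)\,(\gamma_\bt\otimes\theta_\bs)(b)
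\]
is a semigroup of unital normal endomorphisms of $\sB(L^2(\Pi)\otimes K)$. Each term is weakly continuous in $\bt$. Since $N_\bt$ increases with $\bt$, the series converges weakly, uniformly for bounded $\bt$. So $\Theta$ is continuous. Identifying $H$ with $1\otimes H$, we get $p\Theta_\bt(a)p=\sum_\bs\mathrm{Prob}(N_\bt=\bs)T_\bs(a)=P_\bt(a)$ for $a\in\sB(H)$.
\end{proof}

\subsection{From groups to rules}
A \emph{tracial algebra} is a von Neumann algebra $\cM$ with a faithful normal tracial state $\tau$. Embeddings of tracial algebras are unital and preserve the trace. A \emph{tracial representation} of a group is a homomorphism into the unitary group of a tracial algebra. A unitary in $\cM$ is \emph{diagonalizable} if its eigenprojections sum to $1$, that is, if its spectral measure with respect to $\tau$ is purely atomic. We write $\re a=(a+a^*)/2$.

For elements $g_1,\dots,g_d,u$ of a group $\Gamma$, let $\Lambda(\Gamma;g_1,\dots,g_d;u)$ be the set of $\lambda\in[-1,1]^d$ for which $\Gamma$ has a tracial representation $\pi$ such that
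\begin{equation}\label{eq:Lambda}
\re\pi(g_j)=\lambda_j1\quad(1\leq j\leq d),\qquad\pi(u)\text{ is diagonalizable.}
\end{equation}

\begin{theorem}\label{thm:groups}
Let $\Gamma$ be finitely presented, and let $\Lambda=\Lambda(\Gamma;g_1,\dots,g_d;u)$. There are systems of rules $\cR^\lambda$, $\lambda\in[-1,1]^d$, whose Markov triples form a rational affine family, such that $\cR^\lambda$ has a generated solution if $\lambda\in\Lambda$, and has no solution if $\lambda\notin\Lambda$.
\end{theorem}
\begin{proof}
\emph{Step 1: preparing the group.} Adjoin to $\Gamma$ generators $s_j$ with relations $s_j^2=1$ and $s_jg_js_j=g_j^{-1}$. We claim that this does not change $\Lambda$, and that for $\lambda\in\Lambda$ the representation of the new group can be chosen so that
\begin{equation}\label{eq:traces}
\tau(\pi(g_j))=\lambda_j,\qquad\tau(\pi(s_j))=\tau(\pi(g_js_j))=0,
\end{equation}
and so that the set of eigenvalues of $\pi(u)$ is closed under complex conjugation.

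Indeed, let $\pi$ satisfy \eqref{eq:Lambda} for the original group. Replace it by its direct sum with its complex conjugate, with equal weights, and embed the tracial algebra in a II$_1$ factor. If $|\lambda_j|<1$, then $\pi(g_j)$ has two conjugate eigenvalues, and its two eigenprojections have trace $1/2$. Let $\pi(s_j)$ be a selfadjoint unitary that exchanges them. If $|\lambda_j|=1$, then $\pi(g_j)=\lambda_j1$, and any selfadjoint unitary of trace zero will do. Conversely, a representation of the new group gives one of the old. This proves the claim. From now on $\Gamma$ is the new group.

Choose a finite set $\Sigma$ of names for elements of $\Gamma$, allowing an element to have several names. Let $\cT$ be the set of $(a,b,c)\in\Sigma^3$ with $abc=1$ in $\Gamma$. We arrange that $\Sigma$ contains pairwise distinct names $1,u,s_j,g_j,g_js_j$, that the inverse of a named element is named, and that $\Gamma$ is presented by the generators $\Sigma$, the relations $abc=1$ from $\cT$, and the relation that the name $1$ is the identity. To achieve this, take a finite presentation whose generators include the listed elements, and name the generators, the initial segments of the relators, and the inverses of all these.

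\emph{Step 2: the rules.} The space $A_3$ is spanned by unit vectors $o_0,o_1$ and by a family $\mathcal W$ of unit vectors
\[
w_t^0,\ w_t^1,\ w_t^2\quad(t\in\cT),\qquad w_j,\ w_{j,b}\quad(1\leq j\leq d,\ b\in\{1,s_j,g_j,g_js_j\}).
\]
They are mutually orthogonal, except that
\[
\ip{w_{j,1},w_{j,g_j}}=\ip{w_{j,s_j},w_{j,g_js_j}}=\lambda_j .
\]
The spaces $A_1$ and $A_2$ are copies of one space, spanned by the following unit vectors:
\begin{itemize}
\item the \emph{left letters} $l_a$ ($a\in\Sigma$), $l_*$, and $x_j^\pm,\hat x_j^\pm$ ($1\leq j\leq d$);
\item the \emph{right letters} $r_{w,w'}$, one for each ordered pair of indices of $\mathcal W$;
\item four more vectors $m,f,f_0,f_1$.
\end{itemize}
These are mutually orthogonal, except that $\ip{x_j^+,\hat x_j^+}=\ip{x_j^-,\hat x_j^-}=\lambda_j$. Both Gram matrices are positive semidefinite. Put
\[
y_j^\pm=\frac{w_{j,1}\pm w_{j,s_j}}{1+i},\qquad\hat y_j^\pm=\frac{w_{j,g_j}\pm w_{j,g_js_j}}{1+i}.
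\]
These are unit vectors, and $\ip{y_j^\pm,\hat y_j^\pm}=\lambda_j$. Fix $t_0\in\cT$ with last entry $u$, and for $k=0,1$ put $v_k=w_{t_0}^k$ and $\br_k=r_{v_k,v_k}$. Put also $\bl_0=l_*$ and $\bl_1=l_u$.

We impose each of the following rules twice, with type $(1,3)$ and with type $(2,3)$:
\begin{gather}
l_cw_t^0=w_t^1l_c,\quad l_bw_t^1=w_t^2l_b,\quad l_aw_t^2=w_t^0l_a\qquad(t=(a,b,c)\in\cT),\tag{R1}\\
l_bw_j=w_{j,b}\,l_b,\qquad l_*v_0=v_0l_*,\qquad r_{w,w'}\,w=w'\,r_{w,w'},\tag{R2}\\
x_j^\pm y_j^\pm=y_j^\pm x_j^\pm,\qquad\hat x_j^\pm y_j^\pm=\hat y_j^\pm x_j^\pm,\tag{R3}\\
mo_k=o_km,\qquad f_kv_k=o_kf\qquad(k=0,1).\tag{R4}
\end{gather}
The rules of type $(1,2)$, in which the colours are $1,2$ on the left and $2,1$ on the right, are
\begin{gather}
lr=rl\qquad(l\text{ a left letter},\ r\text{ a right letter}),\tag{R5}\\
m\br_k=m\bl_k,\qquad mf_k=f_km\qquad(k=0,1).\tag{R6}
\end{gather}
Two different rules among (R1)--(R4) have orthogonal left sides and orthogonal right sides, with one exception. For the two rules (R3) with the same $j$ and the same sign, both inner products are $\lambda_j$. The rules (R5) are a tensor flip, and each side of a rule (R6) is orthogonal to the same side of every other rule of type $(1,2)$. So we have a system of rules $\cR^\lambda$. The set $\Omega$ and the maps $\sigma_k$ do not depend on $\lambda$, so by \eqref{eq:T} the triples form a rational affine family.

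\emph{Step 3: a solution gives a representation and a trace.} Let $E$ be a solution of $\cR^\lambda$. In Steps 3 and 4, left letters have colour 1 and right letters have colour 2. For $x,x'\in E_1$, $y,y'\in E_2$ and $\eta,\eta'\in E_3$, associativity gives
\[
\ip{\eta',X_3(x',x)X_3(y',y)\eta}=\ip{\eta'x'y',xy\eta},
\]
and likewise in the other order. By (R5), the contractions $Y_{w,w'}=X_3(r_{w,w'},r_{w,w'})$ therefore commute with $X_3(x',x)$ whenever $x,x'$ lie in the span of the left letters.

Let $\mathcal Y$ be the unital algebra generated by the $Y_{w,w'}$. Since $Y_{w,w'}w=w'$, the space $W=[\mathcal Yw]$ is the same for all $w\in\mathcal W$. Each contraction $X_3(l_a,l_a)$ commutes with $\mathcal Y$ and maps some member of $\mathcal W$ to another one. So it leaves $W$ invariant; let $L_a$ be its restriction. For $t=(a,b,c)\in\cT$, the operator $L_aL_bL_c$ fixes $w_t^0$ and commutes with $\mathcal Y$, so it is $I_W$. In the same way $X_3(l_*,l_*)$ is the identity on $W$.

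The set $\cT$ is invariant under cyclic permutations, and every name occurs in it. So each $L_a$ has a contractive inverse and is unitary. The triples $(1,1,1)$, $(a,1,a^{-1})$ and $(1,a,a^{-1})$ show that $L_1^3=I$ and that $L_1$ commutes with every $L_a$. Hence $\pi(a)=L_aL_1^{-1}$ defines a unitary representation of $\Gamma$ on $W$.

Let $\mathcal L$ be the $C^*$-algebra generated by the $L_a$. It commutes with the contractions $Y_{w,w'}|_W$, so $\|Lw'\|\leq\|Lw\|$ for all $L\in\mathcal L$ and $w,w'\in\mathcal W$. By symmetry, all members of $\mathcal W$ define the same vector state $\tau$ on $\mathcal L$. As $L_a$ maps one member of $\mathcal W$ to another, $\tau$ is invariant under conjugation by $L_a$. Thus $\tau$ is a trace.

Fix $j$ and a sign, drop them from the notation, and write $g=\pi(g_j)$ and $s=\pi(s_j)$. By (R2), $w_{j,b}=\pi(b)w_{j,1}$. So $y=(I\pm s)w_{j,1}/(1+i)$ and $\hat y=gy$, and $[\mathcal Yy]$ is the eigenspace $(I\pm s)W$ of $s$. Let $\epsilon\in\{1,-1\}$. By (R3), the operators $X_3(x,x+\epsilon\hat x)$ and $I+\epsilon g$ agree at $y$, and hence on $[\mathcal Yy]$. For a unit vector $\eta$ in this eigenspace we get
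\[
2+2\epsilon\ip{\eta,(\re g)\eta}=\|(I+\epsilon g)\eta\|^2\leq\|x+\epsilon\hat x\|^2=2+2\epsilon\lambda_j .
\]
Using both values of $\epsilon$ gives $\ip{\eta,(\re g)\eta}=\lambda_j$. This holds on both eigenspaces of $s$, and $\re g$ commutes with $s$. Therefore $\re g=\lambda_jI$.

\emph{Step 4: the spectral measure of $L_u$ is atomic.} If $E(\bs)$ factors as $E_3\otimes E(\bs')$, then a vector $\zeta\in E(\bs)$ defines a positive functional on $\sB(E_3)$, which we denote by $\operatorname{first}(\zeta)$. It does not change when $\zeta$ is multiplied on the right by a unit vector. Similarly, if $E(\bs)$ factors as $E(\bs')\otimes E_1$, then $\zeta$ defines a functional $\operatorname{last}(\zeta)$ on $\sB(E_1)$, which does not change when $\zeta$ is multiplied on the left by a unit vector. Write $m$ for the copy of $m$ of colour 1 and $m'$ for the copy of colour 2, and give $f,f_0,f_1$ colour 2.

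By (R1), $L_uv_0=v_1$. Let $W_0=[L_u^Nv_0:N\in\mb Z]$. The operator $Y_{v_k,v_k}$ fixes $v_k$ and commutes with $L_u$, so it is the identity on $W_0$. By \eqref{eq:equality}, we have $\br_k\eta=\eta\br_k$ and $\bl_k\eta=(L_u^k\eta)\bl_k$ for $\eta\in W_0$ and $k=0,1$. Now (R6) gives
\[
m\,\eta\,\br_k=m\,\br_k\,\eta=m'\,\bl_k\,\eta=m'\,(L_u^k\eta)\,\bl_k .
\]
Thus $\operatorname{first}(m\eta)=\operatorname{first}(m'(L_u^k\eta))$. Taking $k=1$ at $\eta$ and $k=0$ at $L_u\eta$, we obtain
\begin{equation}\label{eq:first}
\operatorname{first}(m\eta)=\operatorname{first}(m(L_u\eta))\qquad(\eta\in W_0).
\end{equation}
On the other hand, (R6) and (R4) give $f_kmv_k=mf_kv_k=mo_kf=o_kmf$, so
\begin{equation}\label{eq:last}
\operatorname{last}(mv_0)=\operatorname{last}(mf)=\operatorname{last}(mv_1).
\end{equation}

Regard $J\eta=m\eta$ as an isometry $J:W_0\to E_3\otimes E_1$. By \eqref{eq:first} and polarization, the map $(b\otimes I)J\eta\mapsto(b\otimes I)JL_u\eta$, for $b\in\sB(E_3)$, extends to a unitary of $[(\sB(E_3)\otimes I)JW_0]$ that commutes with $\sB(E_3)\otimes I$. This subspace has the form $E_3\otimes F$ with $F\subseteq E_1$, and the unitary has the form $I\otimes Z$. So $JL_u=(I\otimes Z)J$.

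Let $\varrho$ be the density operator of $\operatorname{last}(mv_0)$; it is supported on $F$. Equation \eqref{eq:last} says that $Z\varrho Z^*=\varrho$. The eigenspaces of $\varrho$ for its nonzero eigenvalues are finite dimensional, and they reduce $Z$. Diagonalizing $Z$ on each of them, we find $c_\nu>0$ and $\kappa_\nu\in\mb T$ such that
\[
\tau(L_u^N)=\ip{Jv_0,(I\otimes Z^N)Jv_0}=\operatorname{Tr}(\varrho Z^N)=\sum_\nu c_\nu\kappa_\nu^N\qquad(N\in\mb Z).
\]
So the spectral measure of $L_u$ is purely atomic. In the tracial algebra generated by the GNS representation of $\tau$, the images of $L_u$ and $L_1$ are commuting diagonalizable unitaries. Hence the image of $\pi(u)$ is diagonalizable. Together with Step 3, this shows that $\lambda\in\Lambda$.

\emph{Step 5: a representation gives a solution.} Let $\lambda\in\Lambda$, and let $\pi:\Gamma\to\cM$ be as in Step 1. Let $\cM_1=\cM\,\bar\otimes\,L(\mb Z/3)\,\bar\otimes\,L(\mb Z)$, where $L(\cdot)$ is the group von Neumann algebra. Let $z$ be the generator of $\mb Z/3$, and put $\hat a=\pi(a)\otimes z\otimes1$ for $a\in\Sigma$. Take the $w_t^0$ and the $w_j$ to be distinct group elements in the third factor, and put
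\[
w_t^1=\hat cw_t^0,\qquad w_t^2=\hat b\hat cw_t^0\quad(t=(a,b,c)),\qquad w_{j,b}=\hat bw_j .
\]
These are unitaries of $\cM_1$, and by \eqref{eq:traces} they have the prescribed inner products in $L^2(\cM_1)$.

Let $W\subseteq L^2(\cM_1)$ be the smallest closed subspace that contains $\mathcal W$ and is invariant under left multiplication $L_a$ by each $\hat a$ and right multiplication $Y_{w,w'}$ by each $w^*w'$. The inverse of each of these operators is a product of such operators, so they are unitary on $W$. Put $V=W\oplus\mb Co_0\oplus\mb Co_1$, and extend them to $V$ by the identity. Then $V$ is the direct sum of the eigenspaces $V_\nu$ of $L_u$. As $W$ contains a unitary of $\cM_1$, the eigenvalues on $W$ are exactly those of $\hat u$. So the set of eigenvalues on $V$ is closed under conjugation, and the semigroup $C\subseteq\mb T$ that it generates is a group.

Let $\mathsf L$ and $\mathsf R$ be the spans of the left and of the right letters. Let $\mathsf M=\ell^2(C)$, with basis $\{e_\kappa\}$, and let $\widetilde V=\{\tilde\xi:\xi\in V\}$ be a copy of $V$. We put
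\begin{gather*}
E_1=E_2=\mathsf G=\mathsf L\oplus\mathsf R\oplus\mathsf M\oplus\widetilde V,\qquad E_3=V,\\
m=e_1,\qquad f_k=\tilde o_k,\qquad f=\tilde v_0 .
\end{gather*}
Define a unitary $U:\mathsf G\otimes V\to V\otimes\mathsf G$, one summand at a time, by
\begin{align*}
U(l_a\otimes\eta)&=L_a\eta\otimes l_a,\qquad U(l_*\otimes\eta)=\eta\otimes l_*,\\
U(r_{w,w'}\otimes\eta)&=Y_{w,w'}\eta\otimes r_{w,w'},\\
U(e_\kappa\otimes\eta)&=\eta\otimes e_{\kappa\nu}\qquad(\eta\in V_\nu),\\
U(\tilde\xi\otimes\eta)&=\xi\otimes\widetilde{D_\xi\eta}\qquad(\xi=o_1\text{ or }\xi\perp o_1),
\end{align*}
where $D_{o_1}=Y_{v_1,v_0}$, and $D_\xi=I$ for $\xi\perp o_1$.

It remains to define $U$ on the span of $x=x_j^\pm$ and $\hat x=\hat x_j^\pm$. If $|\lambda_j|=1$, then $\hat x=\lambda_jx$ and $\hat y_j^\pm=\lambda_jy_j^\pm$, and we use the tensor flip. Otherwise put
\[
q=\frac{1\pm\pi(s_j)}2,\qquad h=\frac{\pi(g_j)-\lambda_j}{(1-\lambda_j^2)^{1/2}},\qquad x^\perp=\frac{\hat x-\lambda_jx}{(1-\lambda_j^2)^{1/2}}.
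\]
Here $\pi(a)$ acts on $W$ as $L_aL_1^{-1}$. The operator $h$ is unitary and anticommutes with $\pi(s_j)$, so $hq=(1-q)h$. We use the tensor flip at $o_0$ and $o_1$, and for $\eta\in W$ we put
\[
U(x\otimes\eta)=q\eta\otimes x+qh^*\eta\otimes x^\perp,\qquad U(x^\perp\otimes\eta)=hq\eta\otimes x+(1-q)\eta\otimes x^\perp .
\]
The matrix $\left(\begin{smallmatrix}q&hq\\qh^*&1-q\end{smallmatrix}\right)$ is a selfadjoint unitary. For $y=y_j^\pm$ we have $qy=y$, and therefore $U(x\otimes y)=y\otimes x$ and $U(\hat x\otimes y)=\pi(g_j)y\otimes x$. This is (R3). The rules (R1), (R2) and (R4) are immediate from the formulas. We take $\phi_{13}=\phi_{23}=U$.

With $U_2=(U\otimes I)(I\otimes U)$, condition \eqref{eq:hex} on $Q=\phi_{12}\in\sB(\mathsf G\otimes\mathsf G)$ reads
\begin{equation}\label{eq:Q}
U_2(Q\otimes I)=(I\otimes Q)U_2 .
\end{equation}
Since $U_2$ is unitary, the operators $Q$ satisfying \eqref{eq:Q} form a unital $*$-algebra. Define a partial isometry $Q_0$ by
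\begin{align*}
l\otimes r&\mapsto r\otimes l&&(l\in\mathsf L,\ r\in\mathsf R),\\
e_\kappa\otimes\br_k&\mapsto\kappa^k\,e_\kappa\otimes\bl_k&&(k=0,1),\\
e_\kappa\otimes\tilde\xi&\mapsto\tilde\xi\otimes e_{\kappa\mu}&&(\xi\in V_\mu),
\end{align*}
and by zero on the orthogonal complement $\mathsf N$ of these vectors. We check \eqref{eq:Q} for $Q_0$.
\begin{itemize}
\item On $\mathsf N\otimes V$ both sides vanish, because $U_2(\mathsf N\otimes V)=V\otimes\mathsf N$.
\item On $\mathsf L\otimes\mathsf R\otimes V$ they agree, because left and right multiplications commute.
\item For $\eta\in V_\nu$, both sides send $e_\kappa\otimes\br_k\otimes\eta$ to $(\kappa\nu)^k\,\eta\otimes e_{\kappa\nu}\otimes\bl_k$.
\item For $\eta\in V_\nu$, and $\xi\in V_\mu$ equal or orthogonal to $o_1$, both sides send $e_\kappa\otimes\tilde\xi\otimes\eta$ to $\xi\otimes\widetilde{D_\xi\eta}\otimes e_{\kappa\mu\nu}$. Here we use that $D_\xi$ commutes with $L_u$.
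\end{itemize}
The initial and final spaces of $Q_0$ are orthogonal. Hence
\[
\phi_{12}=Q_0+Q_0^*+I-Q_0^*Q_0-Q_0Q_0^*
\]
is a unitary that satisfies \eqref{eq:Q}, (R5) and (R6). We have a solution of $\cR^\lambda$.

\emph{Step 6: this solution is generated.} Let $F_k\supseteq A_k$ satisfy \eqref{eq:stable}. Then $F_3$ contains $\mathcal W$, $o_0$ and $o_1$, and is invariant under the $L_a$ and the $Y_{w,w'}$. So $F_3=V$. Let $i\in\{1,2\}$. The space $F_i$ contains $\mathsf L$, $\mathsf R$, $e_1$ and $f_0$. For $\xi\in V$ we have $\xi f_0=\tilde\xi o_0$, so $\tilde\xi=X_i(o_0,\xi)f_0\in F_i$. For a unit vector $\eta\in V_\nu$ we have $\eta e_\kappa=e_{\kappa\bar\nu}\eta$, so $X_i(\eta,\eta)e_\kappa=e_{\kappa\bar\nu}$. It follows that $\mathsf M\subseteq F_i$, and so $F_i=\mathsf G$.
\end{proof}

\subsection{From inequalities to groups}
Let $\Cos=\{\cos\pi q:q\in\mb Q\}$. We call $S\subseteq[-1,1]^d$ \emph{presentable} if there is a computable sequence of rational polynomials $f_m$, each in finitely many of the variables $\lambda_1,\dots,\lambda_d,y_1,y_2,\dots$, such that
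\[
S=\{\lambda:\text{there are }y_1,y_2,\ldots\in\Cos\text{ with }f_m(\lambda,y)\geq0\text{ for all }m\}.
\]
A \emph{recursively presented} group is one given by a sequence of generators and a recursively enumerable set of relations.

\begin{proposition}\label{prop:arith}
For every presentable $S$ there is a recursively presented group $G$, with elements $g_1,\dots,g_d,\bi,\bh,u$, such that
\[
S=\{\lambda:(\lambda,0,\tfrac12)\in\Lambda(G;g_1,\dots,g_d,\bi,\bh;u)\}.
\]
\end{proposition}
\begin{proof}
We do arithmetic with the real parts of unit quaternions, in the spirit of von Staudt's constructions in the projective plane. A \emph{term} is an expression built from the variables and the constant $-1$ by the operations $ff'$ and $(f+f')/2$. Terms take values in $[-1,1]$ when the variables do. The constants $0$ and $1$ are terms, and an integer polynomial is a sum of $2^N$ signed monomials and zeros, for some $N$. After multiplying by positive constants, we may therefore assume that each $f_m$ is a term.

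The generators of $G$ are $\bi,\bj,\bh,u$, generators $d_k,w_k,r_k$ for $k\geq1$, and a sequence of generators that we call \emph{toral}. There is a toral generator $e_f$ for each term $f$, and others are introduced below. Put $g_j=e_{\lambda_j}$ and $a\star b=a\,\bh b\bh^{-1}$. To \emph{impose $M(a,b;c)$} means to introduce two new toral generators $a',b'$ and the relation
\[
a\star b=(a'\star b')\,c\,(a'\star b')^{-1}.
\]
The relations of $G$ are as follows.
\begin{enumerate}
\item[(G1)] $\bi\bj\bi^{-1}=\bj^{-1}$, $\bh\bi\bh^{-1}=\bj$ and $\bh\bj\bh^{-1}=\bi\bj$.
\item[(G2)] The toral generators commute with each other and with $\bi$, and $\bj a\bj^{-1}=a^{-1}$ for each of them.
\item[(G3)] $e_{-1}=\bi^2$. For all terms $f,f'$, impose $M(e_f,e_{f'};e_{ff'})$. Also introduce toral $a,b$ with $ab=e_f$ and $ab^{-1}=e_{f'}$, and impose $M(a,b;e_{(f+f')/2})$.
\item[(G4)] For each $m$, introduce a toral $a$ and impose $M(a,a;e_{f_m})$.
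\item[(G5)] $d_k$ commutes with $u$ and $w_k$, and $w_kuw_k^{-1}=d_ku$. The elements $r_k^ld_kr_k^{-l}$, $0\leq l<2^k$, commute with each other, and their product is $e_{y_k}$.
\end{enumerate}

Suppose that $(\lambda,0,\frac12)$ belongs to $\Lambda$, and suppress the representation from the notation. Since $\re\bi=0$, (G1) shows that $\bi$ and $\bj$ anticommute and have square $-1$. The unitary $\bh_0=(1+\bi+\bj+\bi\bj)/2$ conjugates $\bi$ and $\bj$ as $\bh$ does. So $\bh=\bh_0z$ for a unitary $z$ commuting with $\bi$ and $\bj$, and
\[
1=\bh+\bh^*=\re z+(\bi+\bj+\bi\bj)(z-z^*)/2 .
\]
Averaging over conjugation by $1,\bi,\bj,\bi\bj$ gives $\re z=1$. Hence $\bh=\bh_0$.

A toral generator can be written $a=\re a+\bi a^\sharp$, where $a^\sharp=-\bi(a-a^*)/2$. By (G2), the selfadjoint operators $\re a$ and $a^\sharp$ commute with $\bi$, with $\bj$, hence with $\bh$, and with all toral generators. Therefore
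\[
a\star b=(\re a+\bi a^\sharp)(\re b+\bj b^\sharp),\qquad\re(a\star b)=\re a\,\re b .
\]
As $\re c$ commutes with $a'\star b'$, the relation $M(a,b;c)$ implies $\re a\,\re b=\re c$. Moreover $\re(ab)+\re(ab^{-1})=2\re a\,\re b$. Put $Y_k=\re e_{y_k}$. Induction on terms, using (G3), gives $\re e_f=f(\lambda,Y)$, and then (G4) gives $f_m(\lambda,Y)\geq0$.

Fix $k$. Let $q$ be the spectral projection of $d_k$ for the complement of the roots of unity, and let $p_\kappa$ be the eigenprojection of $u$ for an eigenvalue $\kappa$. By (G5), $w_k^N(qp_\kappa)w_k^{-N}$ is the product of $q$ with the eigenprojection of $d_k^Nu$ for $\kappa$. For $N\in\mb Z$ these projections are mutually orthogonal and have equal trace, so they vanish. Since $\sum p_\kappa=1$, we get $q=0$. Thus the spectral measure of $d_k$ is concentrated on the roots of unity. The same is true of $e_{y_k}$, which is a product of commuting conjugates of $d_k$. So with respect to the joint distribution of the commuting operators $Y_k$, almost every point $y$ has all its coordinates in $\Cos$ and satisfies $f_m(\lambda,y)\geq0$ for all $m$. Hence $\lambda\in S$.

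Conversely, let $\lambda\in S$, with witness $y$. Represent $\bi,\bj$ by the usual unit quaternions in $M_2$, and $\bh$ by $\bh_0$. Represent $e_f$ by $\exp(\bi\alpha_f)$, where $\alpha_f=\arccos f(\lambda,y)$. In (G3) let $a,b$ be $\exp(\bi(\alpha_f\pm\alpha_{f'})/2)$, and in (G4) let $a=\exp\big(\bi\arccos\sqrt{f_m(\lambda,y)}\big)$. In each relation $M(a,b;c)$, the unit quaternions $a\star b$ and $c$ now have the same real part. A rotation about the $\bj$-axis followed by a rotation about the $\bi$-axis can take $\bi$ to any imaginary unit quaternion, so suitable $a',b'\in\exp(\bi\mb R)$ exist. Thus (G1)--(G4) hold, and each $e_{y_k}$ has finite order.

To satisfy (G5), pass to the tracial tensor product $\cM=M_2\otimes\bigotimes_{k\geq1}M_{2^k}$. In $M_{2^k}$ let $r_k$ be the cyclic shift and $p_k$ a minimal diagonal projection, and put $d_k=e_{y_k}p_k+1-p_k$. The conjugates $r_k^ld_kr_k^{-l}$ commute and have product $e_{y_k}$. Since $\sum\tau(p_k)<\infty$, the Borel--Cantelli lemma shows that the projections $\prod_{k\in D}p_k\prod_{k\notin D}(1-p_k)$, with $D$ finite, sum to $1$. Multiply them by the two eigenprojections of $\bi$. We obtain countably many projections $q_\nu$ with sum $1$, and integers $N_\nu\geq1$, such that $d_kq_\nu=\zeta_{k\nu}q_\nu$ for scalars with $\zeta_{k\nu}^{N_\nu}=1$ for all $k$.

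A II$_1$ factor $\cN$ contains $M_{N_\nu}$ unitally. So it contains unitaries $u_\nu$ and $w_{k\nu}$ (a clock matrix and powers of the shift) with $u_\nu^{N_\nu}=1$ and $w_{k\nu}u_\nu w_{k\nu}^*=\zeta_{k\nu}u_\nu$. In $\cM\,\bar\otimes\,\cN$ put $u=\sum_\nu q_\nu\otimes u_\nu$ and $w_k=\sum_\nu q_\nu\otimes w_{k\nu}$. Then (G5) holds and $u$ is diagonalizable.
\end{proof}

To pass to finite presentations we use two published results. Higman's theorem \cite{Hig} says that a finitely generated, recursively presented group embeds in a finitely presented group. The HNN construction for von Neumann algebras \cite{Ueda,FV} says that any two embeddings of one tracial algebra into another are conjugate by a unitary in a larger tracial algebra. The next proof is a form of Higman's rope trick \cite[Lemma IV.7.6]{LS}, combined with Fell's absorption principle.

\begin{lemma}\label{lem:higman}
For every recursively presented group $G$ there are a finitely presented group $\Gamma$ and a homomorphism $\iota:G\to\Gamma$ with the following property. For every tracial representation $\pi:G\to\cM$ there is a representation $\pi'$ of $\Gamma$, in a tracial algebra containing $\cM$, such that $\pi'\circ\iota=\pi$. Consequently, for all $g_1,\dots,g_d,u\in G$,
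\[
\Lambda(\Gamma;\iota(g_1),\dots,\iota(g_d);\iota(u))=\Lambda(G;g_1,\dots,g_d;u).
\]
\end{lemma}
\begin{proof}
Let $\Delta_0\subseteq\Delta$ be groups, and let $\psi:\Delta_0\to\cM$ be a tracial representation. In $L(\Delta)\,\bar\otimes\,\cM$, both $g\otimes1$ and $g\otimes\psi(g)$ have trace zero for $g\in\Delta_0\setminus\{1\}$. So both representations extend to embeddings of $L(\Delta_0)$, and a larger tracial algebra contains a unitary $t$ with
\begin{equation}\label{eq:HNN}
t(g\otimes1)t^*=g\otimes\psi(g)\qquad(g\in\Delta_0).
\end{equation}

We first reduce to finitely many generators. Let $x_1,x_2,\dots$ be the generators of $G$. Let $\Delta$ be the free group on $a,b$. The elements $b_k=a^kba^{-k}$ freely generate a subgroup $\Delta_0$. Let $G_1$ have generators $a,b,t$, and as relations those of $G$ with $b_k^{-1}tb_kt^{-1}$ substituted for $x_k$. This substitution defines a homomorphism $G\to G_1$. Given $\pi$, apply \eqref{eq:HNN} with $\psi(b_k)=\pi(x_k)$. Then $b_k^{-1}tb_kt^{-1}$ is represented by $1\otimes\pi(x_k)$, so we obtain a representation of $G_1$ extending $\pi$.

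We may thus assume that $G$ has finitely many generators $x_k$. Let $g\mapsto\bar g$ be an embedding of $G$ in a finitely presented group $\Delta$. Form $\Gamma$ by adjoining to $\Delta$ generators $x_k$ and $t$, with the relations that the $x_k$ commute with the generators of $\Delta$, and that $t\bar x_kt^{-1}=\bar x_kx_k$. This is a finite presentation. If a word $R$ is trivial in $G$, then in $\Gamma$
\[
1=tR(\bar x)t^{-1}=R(\bar x)R(x)=R(x),
\]
so $x_k\mapsto x_k$ defines a homomorphism $\iota:G\to\Gamma$. Given $\pi$, apply \eqref{eq:HNN} with $\psi(\bar g)=\pi(g)$. Let $\pi'$ send $g\in\Delta$ to $g\otimes1$, $x_k$ to $1\otimes\pi(x_k)$, and $t$ to $t$.
\end{proof}

\subsection{Analytic sets}
One last preparation gives the upper bound in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:analytic}
For every $n$, the Markov triples on $M_n$ that have a full dilation form an analytic set, and so do those that have a minimal dilation.
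\end{lemma}
\begin{proof}
A minimal dilation acts on a separable space, by Remark \ref{rem:basic}. We show that a full dilation can be replaced by one that does. Let $E$ be its product system \eqref{eq:intertwiners}, so that $\theta_k(b)=\sum xbx^*$, summed over an orthonormal basis of $E_k$. Every separable subspace of a Hilbert tensor product lies in a tensor product of separable subspaces. Using this countably many times, we find separable closed subspaces $E_k'\subseteq E_k$ with $H\subseteq[E_k'K]$ and $[E_i'E_j']=[E_j'E_i']$.

Let $K'$ be the smallest closed subspace that contains $H$ and is invariant under all the $E_k'$. It is separable. Summing $xbx^*$ over a basis of $E_k'$ defines commuting endomorphisms $\theta_k'$ of $\sB(K')$. Since $x^*p=0$ for $x\perp E_k'$, we have $p\theta_k'(b)p=p\theta_k(b)p=T_k(pbp)$. So $\theta'$ is a full dilation.

Now fix one of the countably many separable spaces $K\supseteq H$, up to isomorphism. The unit ball of $\sB(K)$ is Polish in the strong$^*$ topology. Three normal endomorphisms are given by $\theta_k(b)=\sum_\nu x_{k\nu}bx_{k\nu}^*$, where for each $k$ the $x_{k\nu}$, $\nu\in\mb N$, are isometries or zero and have orthogonal ranges. This is a Borel condition on $(x_{k\nu})$, and each $\theta_1^{s_1}\theta_2^{s_2}\theta_3^{s_3}(b)$, with the factors in any order, is a Borel function of $(x_{k\nu})$. Commutativity and the dilation property can be tested on matrix units. Minimality says that a certain countable family of vectors is total. All of these are Borel conditions on $(T,(x_{k\nu}))$. Projecting to $T$ and taking the union over $K$ gives analytic sets.
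\end{proof}

\noindent{\em Completion of the proof of Theorems \ref{thm:main} and \ref{thm:supp}.}
Let $S'$ be presentable. Apply Proposition \ref{prop:arith}, Lemma \ref{lem:higman} and Theorem \ref{thm:groups}, and set the last two parameters equal to $0$ and $\frac12$. By Proposition \ref{prop:rules}, we obtain a rational affine family with the following property.
\begin{itemize}
\item[($*$)] At points of $S'$, the triple $T$ has a minimal dilation, and $P$ has a unital continuous full dilation. At all other points, neither $T$ nor $P$ has a full dilation.
\end{itemize}
It remains to choose $S'$. Consider variables $b_{kl}$ and $y_k$ in $\Cos$, for $k,l\in\mb N$, subject to
\begin{equation}\label{eq:baire}
\begin{gathered}
b_{kl}^2=b_{kl},\qquad b_{kl}b_{kl'}=0\quad(l\neq l'),\\
(3y_k-1)^2\leq2^{-N}+\sum_{l\leq N}b_{kl}\quad(N\in\mb N).
\end{gathered}
\end{equation}
The set $\Cos$ contains $0$ and $1$ and is dense in $[-1,1]$. It does not contain $\frac13$, because $2\cos\pi q$ is an algebraic integer. So for each $k$, \eqref{eq:baire} forces exactly one of the $b_{kl}$ to equal $1$, say the one with $l=x(k)$. Every $x\in\mb N^{\mb N}$ arises in this way, since we can take $y_k$ close to $\frac13$. For a finite sequence $\beta$ of natural numbers, the monomial $b_\beta=\prod_kb_{k\beta(k)}$ equals $1$ if $x$ extends $\beta$, and $0$ otherwise.

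Enumerate computably all triples $(a_r,\varepsilon_r,\beta_r)$, $r\geq1$, where $a_r\in\mb Q^d$, $\varepsilon_r$ is a positive rational, and $\beta_r$ is a finite sequence. The sets
\[
O_r=\{(\lambda,x):|\lambda-a_r|<\varepsilon_r,\ x\text{ extends }\beta_r\}
\]
form a base of $\mb R^d\times\mb N^{\mb N}$. Let $S'$ be the presentable set of $(\lambda,t)\in[-1,1]^{d+1}$ defined by \eqref{eq:baire} and, with further variables $c_r$, by
\[
c_r^2=c_r,\qquad0\leq t-\sum_{r\leq N}3^{-r}c_r\leq3^{-N},\qquad c_rb_{\beta_r}\big(|\lambda-a_r|^2-\varepsilon_r^2\big)\geq0,
\]
for all $r,N\geq1$. Let $T^{\lambda,t}$ be the family given by ($*$). It acts on a matrix algebra $M_n$ that depends only on $d$.

Let $S\subseteq[0,1]^d$ be analytic. Then $S$ is the projection of a closed set $F\subseteq\mb R^d\times\mb N^{\mb N}$ \cite[14.3]{Kec}. Write the complement of $F$ as $\bigcup_{r\in D}O_r$, and put $t=\sum_{r\in D}3^{-r}$. For this $t$, the first two conditions say that $(c_r)$ is the indicator of $D$, and the third then says that $(\lambda,x)\in F$. So $(\lambda,t)\in S'$ if and only if $\lambda\in S$. The family $\lambda\mapsto T^{\lambda,t}$ proves that (1) implies (2) in Theorem \ref{thm:main}, and it proves Theorem \ref{thm:supp}(1).

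Continuous preimages of analytic sets are analytic, so Lemma \ref{lem:analytic} shows that (2) implies (1). If one of the two sets in that lemma were Borel for our $n$, then by (2) every analytic subset of $[0,1]^d$ would be Borel, which is false. This proves Theorem \ref{thm:main}.

Finally, let $B_1,B_2,\dots$ be a standard enumeration of the recursively enumerable sets of finite sequences. By Kleene's normal form theorem \cite[Chapter 16]{Rog}, the set $Z$ of those $e$ for which some $x\in\mb N^{\mb N}$ extends no member of $B_e$ is a complete $\Sigma^1_1$ set. Let $S'\subseteq[-1,1]$ be defined by \eqref{eq:baire} and
\[
b_\beta\big((e+1)^2(e\lambda-1)^2-1\big)\geq0\qquad(e\geq1,\ \beta\in B_e).
\]
At $\lambda=1/e'$ this inequality holds automatically if $e\neq e'$, and it says that $b_\beta=0$ if $e=e'$. So $1/e\in S'$ if and only if $e\in Z$, and ($*$) gives Theorem \ref{thm:supp}(2).\qed

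\section{Open problems}

We close with three questions that our method does not answer.
\begin{enumerate}
\item Our value of $n$ passes through Higman's theorem, and we have not estimated it. {\em What is the least $n$ for which the Markov triples on $M_n$ with a minimal dilation fail to form a Borel set?}
\item In our families, full dilations and minimal dilations exist at the same points. {\em Given analytic sets $S_1\subseteq S_2$, is there an affine family that has minimal dilations exactly on $S_1$ and full dilations exactly on $S_2$?}
\item Formula \eqref{eq:T} stores the rules in the off-diagonal entries of a matrix. {\em Does Theorem \ref{thm:main} have an analogue for three commuting stochastic matrices, regarded as unital CP maps on $\mb C^n$?}
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Arv72} W. Arveson, \emph{Subalgebras of $C^*$-algebras II}, Acta Math. \textbf{128} (1972), 271--308.
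\bibitem{Arv03} W. Arveson, \emph{Noncommutative dynamics and $E$-semigroups}, Springer, 2003.
\bibitem{Bhat96} B. V. R. Bhat, \emph{An index theory for quantum dynamical semigroups}, Trans. Amer. Math. Soc. \textbf{348} (1996), 561--583.
\bibitem{Bhat98} B. V. R. Bhat, \emph{A generalized intertwining lifting theorem}, Fields Inst. Commun. \textbf{20} (1998), 1--10.
\bibitem{BS00} B. V. R. Bhat and M. Skeide, \emph{Tensor product systems of Hilbert modules and dilations of completely positive semigroups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{3} (2000), 519--575.
\bibitem{FV} P. Fima and S. Vaes, \emph{HNN extensions and unique group measure space decomposition of II$_1$ factors}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2601--2617.
\bibitem{FS} N. J. Fowler and A. Sims, \emph{Product systems over right-angled Artin semigroups}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1487--1509.
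\bibitem{FMS} H. Fu, C. A. Miller and W. Slofstra, \emph{The membership problem for constant-sized quantum correlations is undecidable}, arXiv:2101.11087.
\bibitem{Hig} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.
\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.
\bibitem{Oz} M. Ozawa, \emph{Quantum measuring processes of continuous observables}, J. Math. Phys. \textbf{25} (1984), 79--87.
\bibitem{PSSTW} V. I. Paulsen, S. Severini, D. Stahlke, I. G. Todorov and A. Winter, \emph{Estimating quantum chromatic numbers}, J. Funct. Anal. \textbf{270} (2016), 2188--2222.
\bibitem{Rog} H. Rogers, \emph{Theory of recursive functions and effective computability}, McGraw-Hill, 1967.
\bibitem{SS11} O. M. Shalit and M. Skeide, \emph{Three commuting, unital, completely positive maps that have no minimal dilation}, arXiv:1012.2111.
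\bibitem{SS23} O. M. Shalit and M. Skeide, \emph{CP-semigroups and dilations, subproduct systems and superproduct systems: the multi-parameter case and beyond}, Dissertationes Math. \textbf{585} (2023); arXiv:2003.05166.
\bibitem{ShSo} O. M. Shalit and B. Solel, \emph{Subproduct systems}, Doc. Math. \textbf{14} (2009), 801--868.
\bibitem{Slo} W. Slofstra, \emph{Tsirelson's problem and an embedding theorem for groups arising from non-local games}, J. Amer. Math. Soc. \textbf{33} (2020), 1--56.
\bibitem{Solel06} B. Solel, \emph{Representations of product systems over semigroups and dilations of commuting CP maps}, J. Funct. Anal. \textbf{235} (2006), 593--618.
\bibitem{Ueda} Y. Ueda, \emph{HNN extensions of von Neumann algebras}, J. Funct. Anal. \textbf{225} (2005), 383--426.
\end{thebibliography}

\end{document}
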